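\documentclass{amsart}
\usepackage{times,array,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\UH{\mathfrak H}
\def\SL{\mathrm{SL}}
\def\F{{}_2F_1}
\def\FL#1{\left\lfloor #1\right\rfloor}

\begin{document}

\title[Automorphic forms and hypergeometric evaluations]{Automorphic forms and hypergeometric evaluations on Shimura curves by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Shimura curve whose genus is zero. Yang described the automorphic forms on $X$ by solutions of a Schwarzian differential equation. In this paper, we first prove this description without a dimension formula. We then express Hecke operators by the chain rule. Finally, we show that his evaluation
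$$
  \F\left(\frac1{24},\frac7{24};\frac56;
  -\frac{2^{10}\cdot3^3\cdot5}{11^4}\right)=\sqrt6\sqrt[6]{\frac{11}{5^5}},
$$
originally deduced from the Jacquet-Langlands correspondence, comes from one substitution of degree $5$ in Euler's integral. A substitution of degree $7$ gives two identities that he stated without proof.
\end{abstract}
\maketitle

\begin{section}{Introduction}

Let $\Gamma\subset\SL(2,\R)$ be a discrete group containing $-1$ such that the quotient $X=\Gamma\backslash\UH$ of the upper half-plane is compact. The main examples are the \emph{Shimura curves}, for which $\Gamma$ is commensurable with the norm-one group of an order in a quaternion division algebra. For an even integer $k$, let $S_k(\Gamma)$ be the space of \emph{automorphic forms} of weight $k$, that is, of holomorphic functions on $\UH$ with
$$
  \gamma'(\tau)^{k/2}f(\gamma\tau)=f(\tau),\qquad\gamma\in\Gamma.
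$$
Since $X$ has no cusps, these forms have no Fourier expansions. When $X$ has genus zero, one can work instead with a \emph{Hauptmodul} $t$, i.e., an isomorphism from $X$ to the Riemann sphere.

The main theorem of Yang's paper \cite[Theorem 4]{Yang} gives a basis of $S_k(\Gamma)$ in terms of $t$ and $t'$. Hence all automorphic forms can be written using solutions of a Schwarzian differential equation, and using hypergeometric functions if $\Gamma$ is a triangle group \cite[Theorem 9]{Yang}. Yang went on to compute Hecke operators in this basis. On the curve $X_6^\ast(1)$, whose elliptic points have orders $2$, $4$, and $6$, this led to the evaluations featured in his introduction \cite[Corollary 18]{Yang},
\begin{equation}\label{equation: five}
\begin{split}
  \F\left(\frac1{24},\frac7{24};\frac56;
  -\frac{2^{10}\cdot3^3\cdot5}{11^4}\right)
  &=\sqrt6\sqrt[6]{\frac{11}{5^5}},\\
  \F\left(\frac5{24},\frac{11}{24};\frac76;
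  -\frac{2^{10}\cdot3^3\cdot5}{11^4}\right)
  &=\frac{\sqrt[3]2\sqrt[6]{11^5}}{20\sqrt3}\,\Omega.
\end{split}
\end{equation}
Here $\F$ denotes the principal branch on $(-\infty,1)$ and
$$
  \Omega=(1+\sqrt2)\frac{\Gamma(7/6)\Gamma(13/24)\Gamma(19/24)}
  {\Gamma(5/6)\Gamma(17/24)\Gamma(23/24)}.
$$
He also recorded, without proof \cite[Remark 19]{Yang},
\begin{equation}\label{equation: seven}
\begin{split}
  \F\left(\frac1{24},\frac7{24};\frac56;
  \frac{2^{10}\cdot3^3\cdot5^6\cdot7}{11^4\cdot23^4}\right)
  &=\frac{2\sqrt2}7\sqrt[6]{11\cdot23},\\
  \F\left(\frac5{24},\frac{11}{24};\frac76;
  \frac{2^{10}\cdot3^3\cdot5^6\cdot7}{11^4\cdot23^4}\right)
  &=\frac{\sqrt[3]2}{140\sqrt3}\sqrt[6]{\frac{11^5\cdot23^5}7}\,\Omega.
\end{split}
\end{equation}

In this paper, we will prove the two theorems and the four evaluations by elementary means. The proof of the basis theorem in \cite{Yang}, like the later treatment by Alam \cite{Alam}, takes the dimension of $S_k(\Gamma)$ from \cite[Theorem 2.23]{Shimura}, a consequence of the Riemann-Roch theorem, and distinguishes cases according to whether the pole of $t$ is elliptic. In Theorem \ref{theorem: basis}, one division with remainder gives the basis and the dimension together. The gain here is modest, and the idea is classical. It is the count of orders that underlies the dimension formula, carried out on the sphere. (See also \cite[Theorem 2]{DGMS}, where Doran, Gannon, Movasati, and Shokri obtain such a basis for triangle groups with a cusp and note that their argument applies to all groups of genus zero.)

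The gain is much larger for the evaluations. The proof of \eqref{equation: five} in \cite{Yang} uses an explicit maximal order and fundamental domain, coset representatives for $T_5$, the modular equation of level $5$, the Jacquet-Langlands correspondence, a tabulated Hecke eigenvalue, and a numerical approximation that fixes a root of unity. In Section \ref{section: evaluations}, we replace all of these by the identity
$$
  (y+1)^2(y+81)^3-(5y-27)^4=y(y^2-190y-1215)^2,
$$
which turns Euler's integral into a beta integral. That section needs only textbook formulas for $\F$ and the Gamma function, and can be read on its own.

Special values of these two hypergeometric functions have since been studied through quaternionic modular forms by Baba and Granath \cite{Baba-Granath} and through Borcherds forms by Yang \cite{Yang-CM}. The principle that an algebraic value of $\F$ reflects an isogeny relating Euler's integral to a beta integral is due to Wolfart \cite{Wolfart}. (See \cite{Bhattacharjee} for a recent account.) Our substitutions are explicit instances of this principle. They were suggested by Thurston's description of triangulated flat spheres \cite{Thurston}, and are close in spirit to Vid\=unas' transformations of elliptic integrals \cite{Vidunas}. (See also Remark \ref{remark: origin}.)
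\end{section}

\begin{section}{Automorphic forms on Shimura curves of genus zero}

From now on, $X$ has genus zero and $t$ is a Hauptmodul. By the order of a point $\tau_0\in\UH$, we mean the order $e$ of its stabilizer in $\Gamma/\{\pm1\}$, so that $e=1$ unless $\tau_0$ is elliptic. Two facts follow from the definition of the complex structure on $X$. First, the $\Gamma$-invariant meromorphic functions on $\UH$ are the rational functions of $t$. Second, $t-t(\tau_0)$, or $1/t$ if $\tau_0$ is a pole, vanishes to order exactly $e$ at $\tau_0$. Accordingly, $t'$ has order $e-1$ or $-e-1$ there.

We begin with the \emph{Schwarzian differential equation}. The statement and the computation are both classical (see \cite{Ford}).

\begin{Proposition}\label{proposition: Schwarzian}
There is a rational function $Q$ such that the functions $(c_1\tau+c_2)t'(\tau)^{1/2}$, $c_1,c_2\in\C$, regarded locally as functions of $t$, are the solutions of
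\begin{equation}\label{equation: Schwarzian}
  \frac{d^2G}{dt^2}+Q(t)G=0.
\end{equation}
The finite poles of $Q$ are values of $t$ at elliptic points. If $t$ takes the value $a$ at a point of order $e$, then $(t-a)^2Q(t)$, or $t^2Q(t)$ if $a=\infty$, tends to $(1-1/e^2)/4$ as $t\to a$.
\end{Proposition}

\begin{proof}
Let $v=(t')^{-1/2}$ and $Q=v''/(vt'^2)$, where primes denote derivatives in $\tau$. The function $Q$ is single-valued and meromorphic on $\UH$, and it is holomorphic where $t'\neq0,\infty$. Since $2v't'+vt''=0$, every function $G$ of $t$ satisfies
$$
  (vG)''=vt'^2\left(\frac{d^2G}{dt^2}+QG\right).
$$
Thus $G$ solves \eqref{equation: Schwarzian} if and only if $vG=c_1\tau+c_2$. Composition with an element of $\Gamma$ preserves both $t$ and the space of functions $(c_1\tau+c_2)(t')^{1/2}$. Hence it preserves $Q$, which is therefore rational in $t$.

At a point $\tau_0$ of order $e$, the function $v$ is $(\tau-\tau_0)^{(1\mp e)/2}$ times a nonvanishing holomorphic function, so $(\tau-\tau_0)^2v''/v\to(e^2-1)/4$. Also $(t-a)/t'$, or $t/t'$ at a pole, is asymptotic to $\pm(\tau-\tau_0)/e$. This gives the limits.
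\end{proof}

The next result is \cite[Theorem 4]{Yang}, with the subscripts corrected as in \cite[Proposition 2]{Yang-modular}. Its proof uses nothing from the proposition.

\begin{Theorem}\label{theorem: basis}
Let $e_1,\ldots,e_r$ be the orders of the elliptic points of $X$, and let $a_1,\ldots,a_r$ be the values of $t$ at these points. For an even integer $k=2m\ge4$, put
$$
  n_i=\FL{m\left(1-\frac1{e_i}\right)},\qquad
  d_k=1-k+\sum_{i=1}^rn_i,\qquad
  g=(t')^m\prod_{a_i\neq\infty}(t-a_i)^{-n_i}.
$$
Then $\dim S_k(\Gamma)=d_k$, and the functions $t^jg$, $0\le j<d_k$, form a basis of $S_k(\Gamma)$.
\end{Theorem}

\begin{proof}
Since $t'$ has weight $2$, the nonzero meromorphic forms of weight $k$ are the functions $P(t)g$ with $P\neq0$ rational. At a point $\tau_0$ of order $e\ge1$, write
$$
  m(e-1)=en+\ell,\qquad 0\le\ell<e.
$$
Then $n=n_i$ at the $i$th elliptic point and $n=0$ at the other points. The order of $P(t)g$ at $\tau_0$ is
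$$
\begin{cases}
  \ell+e\operatorname{ord}_aP,&\text{if }t(\tau_0)=a\neq\infty,\\
  -m(e+1)+e\left(\sum n_i-n-\deg P\right)=\ell+e(d_k-1-\deg P),
  &\text{if }t(\tau_0)=\infty,
\end{cases}
$$
where $\deg P$ is the degree of the numerator minus that of the denominator. For an integer $N$, we have $\ell+eN\ge0$ if and only if $N\ge0$. Therefore $P(t)g$ is holomorphic if and only if $P$ is a polynomial of degree less than $d_k$.

It remains to see that $d_k$ is not negative. The area $2\pi(\sum(1-1/e_i)-2)$ of $X$ is positive, and $\ell\le e-1$ gives $n_i\ge(m-1)(1-1/e_i)$. Hence $d_k>1-2m+2(m-1)=-1$.
\end{proof}

Together, the two results express every automorphic form by a solution of \eqref{equation: Schwarzian}. For three elliptic points, we recover \cite[Theorem 9]{Yang}.

\begin{Theorem}\label{theorem: triangle}
Suppose that $r=3$ and $(a_1,a_2,a_3)=(0,1,\infty)$. Put
$$
  a=\frac12\left(1-\frac1{e_1}-\frac1{e_2}-\frac1{e_3}\right),\qquad
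  b=a+\frac1{e_3},\qquad c=1-\frac1{e_1}.
$$
There is a constant $C$ such that, with
$$
  H=\F(a,b;c;t)+Ct^{1/e_1}\F\left(a+\frac1{e_1},b+\frac1{e_1};c+\frac2{e_1};t\right),
$$
a basis of $S_k(\Gamma)$, $k=2m\ge4$, is given near a chosen zero of $t$ by
$$
  t^{j+\{m(1-1/e_1)\}}(1-t)^{\{m(1-1/e_2)\}}H^k,\qquad 0\le j<d_k.
$$
Here braces denote fractional parts.
\end{Theorem}

\begin{proof}
By Proposition \ref{proposition: Schwarzian}, the singularities of \eqref{equation: Schwarzian} are $0$, $1$, and $\infty$. They are regular, with exponents $(1\pm1/e_1)/2$, $(1\pm1/e_2)/2$, and $(-1\pm1/e_3)/2$. Thus
$$
  W=t^{-(1-1/e_1)/2}(1-t)^{-(1-1/e_2)/2}(t')^{1/2}
$$
satisfies an equation with exponents $\{0,1-c\}$, $\{0,c-a-b\}$, and $\{a,b\}$. By Riemann's theorem \cite[Section 2.3]{AAR}, the only second-order equation with just these regular singularities and exponents is the hypergeometric one. Hence $W$ is a linear combination of the two solutions appearing in $H$. Since $t'$ and $t^{1-1/e_1}$ vanish to the same order at a zero of $t$, we have $W\neq0$ there. So $W$ is a nonzero multiple of $H$ for some $C$. Now substitute $t'=t^{1-1/e_1}(1-t)^{1-1/e_2}W^2$ in Theorem \ref{theorem: basis}.
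\end{proof}
\end{section}

\begin{section}{Computing Hecke operators -- the chain rule}

Let $\alpha$ be a real matrix of determinant $p>0$ such that $\Gamma'=\Gamma\cap\alpha^{-1}\Gamma\alpha$ has finite index in $\Gamma$. The associated Hecke operator on $S_{2m}(\Gamma)$ is
$$
  T_pf(\tau)=p^{m-1}\sum_{\gamma\in\Gamma\backslash\Gamma\alpha\Gamma}
  \gamma'(\tau)^mf(\gamma\tau).
$$
Both computations in \cite{Yang} start from an explicit covering $\Gamma'\backslash\UH\to X$ of genus zero, and then use the Jacquet-Langlands correspondence to expand each summand. In fact, the covering alone suffices. The following is the standard description of $T_p$ as a pull-back followed by a trace, written in coordinates.

\begin{Proposition}\label{proposition: Hecke}
Suppose that $\Gamma'$ has a Hauptmodul $u$, and write $t(\tau)=\xi(u(\tau))$ and $t(\alpha\tau)=\eta(u(\tau))$ with $\xi$ and $\eta$ rational. If $f=R(t)(t')^m\in S_{2m}(\Gamma)$, then
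$$
  T_pf=p^{m-1}(t')^m\sum_{\xi(u)=t}R(\eta(u))
  \left(\frac{\eta'(u)}{\xi'(u)}\right)^m.
$$
\end{Proposition}

\begin{proof}
If $\sigma_j$ are representatives of $\Gamma'\backslash\Gamma$, then $\gamma_j=\alpha\sigma_j$ are representatives of $\Gamma\backslash\Gamma\alpha\Gamma$, and $u_j=u(\sigma_j\tau)$ are the roots of $\xi(u)=t(\tau)$. Differentiating $t(\gamma_j\tau)=\eta(u_j)$ and $t(\tau)=\xi(u_j)$, we get
$\gamma_j'(\tau)t'(\gamma_j\tau)=t'(\tau)\eta'(u_j)/\xi'(u_j)$.
Insert this in the definition of $T_p$.
\end{proof}

The sum is symmetric in the roots, so the matrix of $T_p$ in the basis of Theorem \ref{theorem: basis} is obtained by rational operations. We give one illustration, which is not used later, and do not recompute the tables of \cite{Yang}.

\begin{Example}
On $X_6^\ast(1)$, let $t$ be $0$, $-540$, and $\infty$ at the elliptic points of orders $6$, $2$, and $4$. For $p=5$, the covering is given by
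$$
  \xi(u)=\frac{(30u)^6}{1+18u+225u^2},\qquad
  \eta(u)=\xi\left(\frac{11u+2}{252u-11}\right).
$$
(See \cite[Lemma 15]{Yang}, and also \cite{Elkies}.) The space of weight $12$ is spanned by $R(t)(t')^6$ with $R(t)=t^{-5}(t+540)^{-3}$. As $t\to0$, all six roots $u$ tend to $0$, and $R(\xi(u))\xi'(u)^6\to180^6/540^3$. Moreover,
$$
  \eta(0)=\frac{60^6}{55^4},\qquad
  \eta(0)+540=540\left(\frac{391}{121}\right)^2,\qquad
  \frac{\eta'(0)}{\eta(0)}=\frac{3\cdot391}{11},
$$
so $R(\eta(0))\eta'(0)^6=33^6\eta(0)/540^3$. The eigenvalue of $T_5$ is therefore
$$
  5^5\cdot6\cdot\frac{60^6}{55^4}\cdot\frac{33^6}{180^6}=3630.
$$
This agrees with the value taken from a table of newforms in \cite[Lemma 16]{Yang}.
\end{Example}
\end{section}

\begin{section}{Hypergeometric evaluations on $X_6^\ast(1)$}
\label{section: evaluations}

In this section, we will prove \eqref{equation: five} and \eqref{equation: seven}. We first write the two hypergeometric functions as integrals of the same differential, and then change the variable. Let $B$ denote the beta function, and put
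$$
  F_1(z)=\F\left(\frac1{24},\frac7{24};\frac56;z\right),\qquad
  F_2(z)=\F\left(\frac5{24},\frac{11}{24};\frac76;z\right).
$$
We need Euler's integral and transformation \cite[Section 2.2]{AAR},
\begin{align}
  B(b,c-b)\,\F(a,b;c;x)&=\int_0^1u^{b-1}(1-u)^{c-b-1}(1-xu)^{-a}\,du,
  \label{equation: integral}\\
  \F(a,b;c;x)&=(1-x)^{c-a-b}\,\F(c-a,c-b;c;x),
  \label{equation: Euler}
\end{align}
valid for $x<1$ and $c>b>0$. We also need two quadratic transformations \cite[Section 3.1]{AAR}, valid near $w=0$ and $x=0$,
\begin{align}
  \F\left(a,b;a+b+\tfrac12;4w(1-w)\right)&=\F\left(2a,2b;a+b+\tfrac12;w\right),
  \label{equation: quadratic 1}\\
  \F\left(a,a+\tfrac12;c;4x/(1+x)^2\right)&=(1+x)^{2a}\,\F(2a,2a-c+1;c;x).
  \label{equation: quadratic 2}
\end{align}

\begin{Lemma}\label{lemma: integrals}
Let $q(y)=\lambda y^2-\mu y+\nu$ be a real polynomial with $\lambda,\mu>0$, $\nu\neq0$, and $8\lambda\nu<\mu^2$. Let $\alpha<\beta$ be its roots, and put $\delta=\mu^2-4\lambda\nu$ and $z=16\lambda\nu\delta/\mu^4$. Let $I_1$ and $I_2$ be the integrals of the positive function $|y|^{-1/2}|q(y)|^{-1/3}$ over $(\beta,\infty)$ and over the interval between $0$ and $\alpha$, respectively. Then
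$$
  F_1(z)=(\lambda\mu)^{1/6}\frac{I_1}{B(1/6,2/3)},\qquad
  F_2(z)=\left|\frac{\mu^5}{\nu\delta}\right|^{1/6}\frac{I_2}{B(1/2,2/3)}.
$$
\end{Lemma}

\begin{proof}
Write $w=4x/(1+x)^2$. Applying \eqref{equation: quadratic 1} and \eqref{equation: quadratic 2}, and for $F_2$ also \eqref{equation: Euler}, we get
\begin{equation}\label{equation: quartic}
\begin{split}
  F_1(4w(1-w))&=(1+x)^{1/6}\,\F\left(\tfrac13,\tfrac16;\tfrac56;x\right),\\
  F_2(4w(1-w))&=(1+x)^{5/6}(1-x)^{-1/3}\,\F\left(\tfrac13,\tfrac12;\tfrac76;x\right).
\end{split}
\end{equation}
The points $x\in(-1,1)$ with $w<1/2$ form an interval containing $0$, on which $4w(1-w)<1$. Both sides are analytic there, so \eqref{equation: quartic} holds on this interval.

Now take $x=\alpha/\beta$. Since $\alpha+\beta>0$, we have $|x|<1$. Also $w=4\lambda\nu/\mu^2<1/2$ and $4w(1-w)=z$. Setting $y=\beta/u$ in $I_1$ and $y=\alpha u$ in $I_2$, we find from \eqref{equation: integral} that
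\begin{equation*}
\begin{split}
  I_1&=\lambda^{-1/3}\beta^{-1/6}B\left(\tfrac16,\tfrac23\right)
       \F\left(\tfrac13,\tfrac16;\tfrac56;x\right),\\
  I_2&=|\alpha|^{1/2}|\nu|^{-1/3}B\left(\tfrac12,\tfrac23\right)
       \F\left(\tfrac13,\tfrac12;\tfrac76;x\right).
\end{split}
\end{equation*}
The lemma follows from \eqref{equation: quartic}, because $1+x=\mu/(\lambda\beta)$, $1-x=\sqrt\delta/(\lambda\beta)$, and $\alpha=\nu/(\lambda\beta)$.
\end{proof}

\begin{Notation}
We let $\rho(v)=|v|^{-2/3}|1-v|^{-1/2}$ and $L=B(1/3,1/2)$.
\end{Notation}

The next lemma collects the constants that will occur.

\begin{Lemma}\label{lemma: constants}
The integrals of $\rho$ over $(0,1)$, $(1,\infty)$, and $(-\infty,0)$ are $L$, $\sqrt3L$, and $2L$, respectively. Moreover,
$$
  \frac L{B(1/6,2/3)}=2^{-2/3},\qquad\frac L{B(1/2,2/3)}=2^{-5/6}\Omega.
$$
\end{Lemma}

\begin{proof}
We use $\Gamma(x)\Gamma(1-x)=\pi/\sin\pi x$ and $\Gamma(x)\Gamma(x+1/2)=2^{1-2x}\sqrt\pi\,\Gamma(2x)$. The three integrals are $B(1/3,1/2)$, $B(1/6,1/2)$, and $B(1/3,1/6)$. By the first formula, they are in the ratio $\sin(\pi/6):\sin(\pi/3):\sin(\pi/2)$. The second formula gives
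\begin{equation}\label{equation: duplication}
  \Gamma(1/6)\Gamma(2/3)=2^{2/3}\sqrt\pi\,\Gamma(1/3),
\end{equation}
which is the claim about $L/B(1/6,2/3)$.

Next, divide the second formula by the first, and multiply the results for $x=1/24$ and $x=7/24$. Since $\sin(\pi/24)\sin(7\pi/24)=(\sqrt2-1)/4$, we obtain
$$
  (1+\sqrt2)\frac{\Gamma(13/24)\Gamma(19/24)}{\Gamma(23/24)\Gamma(17/24)}
  =\frac{\Gamma(1/12)\Gamma(7/12)}{2^{2/3}\pi}
  =\frac{2^{1/6}\Gamma(1/6)}{\sqrt\pi}
  =2^{5/6}\frac{\Gamma(1/3)}{\Gamma(2/3)},
$$
the last step by \eqref{equation: duplication}. Multiplying by $\Gamma(7/6)/\Gamma(5/6)$ gives $\Omega=2^{5/6}L/B(1/2,2/3)$.
\end{proof}

We can now prove the evaluations. The polynomial identities used below are expanded in Appendix A.

\begin{Theorem}\label{theorem: five}
The evaluations \eqref{equation: five} hold.
\end{Theorem}

\begin{proof}
In Lemma \ref{lemma: integrals}, take $q=(y+1)(5y-27)=5y^2-22y-27$. Then $\alpha=-1$, $\beta=27/5$, $\delta=2^{10}$, and $z=-2^{10}\cdot3^3\cdot5/11^4$. Let
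$$
  \varphi=\frac{(y+1)^2(y+81)^3}{(5y-27)^4},\qquad h=y^2-190y-1215.
$$
We have
\begin{equation}\label{equation: map 5}
  \varphi-1=\frac{yh^2}{(5y-27)^4},\qquad
  \frac{\varphi'}\varphi=\frac{5h}{(y+81)q},
\end{equation}
and therefore
$$
  \rho(\varphi)|\varphi'|=|\varphi|^{1/3}|\varphi-1|^{-1/2}
  \left|\frac{\varphi'}\varphi\right|=5|y|^{-1/2}|q|^{-1/3}.
$$
Since $h$ is negative at $-1$ and at $27/5$, it has one root below $-1$ and one above $27/5$. By \eqref{equation: map 5}, $\varphi$ increases from $0$ to $1$ on $(-1,0)$. On $(27/5,\infty)$, it decreases from $\infty$ to $1$ and then increases to $\infty$. Thus the substitution $v=\varphi(y)$ gives
$$
  5I_1=2\sqrt3L,\qquad 5I_2=L.
$$
By Lemmas \ref{lemma: integrals} and \ref{lemma: constants},
$$
  F_1(z)=110^{1/6}\cdot\frac{2\sqrt3}5\cdot2^{-2/3},\qquad
  F_2(z)=\left(\frac{22^5}{2^{10}\cdot3^3}\right)^{1/6}\frac{2^{-5/6}\Omega}5.
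$$
These are the values in \eqref{equation: five}.
\end{proof}

\begin{Theorem}\label{theorem: seven}
The evaluations \eqref{equation: seven} hold.
\end{Theorem}

\begin{proof}
This time take $q=5^6y^2-506y+1$. Then $8\cdot5^6<506^2$, $\delta=2^{10}\cdot3^3\cdot7$, and $z$ is the argument in \eqref{equation: seven}. Let
$$
  \varphi=\frac{(1-y)^3q^2}{(1+35y)^6},\qquad
  h=15625y^3+34881y^2-3885y+35.
$$
We have
\begin{equation}\label{equation: map 7}
  1-\varphi=\frac{yh^2}{(1+35y)^6},\qquad
  \frac{\varphi'}\varphi=-\frac{35h}{(1-y)(1+35y)q},
\end{equation}
and therefore $\rho(\varphi)|\varphi'|=35|y|^{-1/2}|q|^{-1/3}$. The roots of $q$ and $h$ are separated by the following signs.
$$ \extrarowheight3pt
\begin{array}{c|cccccc}\hline\hline
y&-\infty&0&1/200&1/50&1/20&1\\ \hline
q&+&+&-&-&+&+\\
h&-&+&+&-&-&+\\ \hline\hline
\end{array}
$$
Thus $0<\alpha<\beta<1$, and the three roots of $h$ lie in $(-\infty,0)$, $(\alpha,\beta)$, and $(\beta,1)$. By \eqref{equation: map 7}, $\varphi$ decreases from $1$ to $0$ on $(0,\alpha)$. On $(\beta,\infty)$, it increases from $0$ to $1$ and then decreases to $-\infty$. Hence
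$$
  35I_1=L+L+2L=4L,\qquad 35I_2=L.
$$
By Lemmas \ref{lemma: integrals} and \ref{lemma: constants},
$$
  F_1(z)=5\cdot506^{1/6}\cdot\frac4{35}\cdot2^{-2/3},\qquad
  F_2(z)=\left(\frac{506^5}{2^{10}\cdot3^3\cdot7}\right)^{1/6}
  \frac{2^{-5/6}\Omega}{35}.
$$
Since $506=2\cdot11\cdot23$, these are the values in \eqref{equation: seven}.
\end{proof}

\begin{Remark}\label{remark: origin}
The two maps were found as follows. The flat metric $|y|^{-1/2}|q|^{-1/3}|dy|$ on the sphere has cone angles $4\pi/3$ at the roots of $q$, $\pi$ at $0$, and $\pi/3$ at $\infty$. The metric $\rho(v)|dv|$ has cone angles $2\pi/3$, $\pi$, and $\pi/3$ at $0$, $1$, and $\infty$. Following the picture in \cite{Thurston}, we look for a rational map under which the second metric pulls back to a multiple of the first. Two patterns of ramification indices that match the angles are
$$ \extrarowheight3pt
\begin{array}{c|ccc}\hline\hline
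\text{degree}&v=0&v=1&v=\infty\\ \hline
5&3,2&2,2,1&4,1\\
7&3,2,2&2,2,2,1&6,1\\ \hline\hline
\end{array}
$$
and undetermined coefficients then give $\varphi$. We make no claim that the maps themselves are new. See \cite{Vidunas-Filipuk} for tables of Belyi maps of this kind.

By \eqref{equation: quartic} with $x=-5/27$ and Pfaff's transformation, the first identity in \eqref{equation: five} is equivalent to $\F(1/3,2/3;5/6;5/32)=4\cdot5^{-5/6}$. We recall that the closely related value $\F(1/3,2/3;5/6;27/32)=8/5$ has been discussed on Mathematics Stack Exchange. We cite that discussion from memory and have not compared its arguments with ours.
\end{Remark}
\end{section}

\bigskip
\centerline{\sc Appendix A. Expansions for the maps of degrees 5 and 7}
\bigskip

The tables list the coefficients of $y^j$. With $q$ and $h$ as in Theorem \ref{theorem: five}, the first identity in \eqref{equation: map 5} is read from
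$$ \extrarowheight3pt
\begin{array}{c|rrr}\hline\hline
j&(y+1)^2(y+81)^3&(5y-27)^4&yh^2\\ \hline
0&531441&531441&0\\
1&1082565&-393660&1476225\\
2&571050&109350&461700\\
3&20170&-13500&33670\\
4&245&625&-380\\
5&1&0&1\\ \hline\hline
\end{array}
$$
and the second is
$$
  2(y+81)(5y-27)+3q-20(y+1)(y+81)=5y^2-950y-6075=5h.
$$
With $q$ and $h$ as in Theorem \ref{theorem: seven}, the first identity in \eqref{equation: map 7} is read from
$$ \extrarowheight3pt
\begin{array}{c|rrr}\hline\hline
j&(1+35y)^6&(1-y)^3q^2&yh^2\\ \hline
0&1&1&0\\
1&210&-1015&1225\\
2&18375&290325&-271950\\
3&857500&-16677395&17534895\\
4&22509375&292440995&-269931620\\
5&315131250&-780146661&1095277911\\
6&1838265625&748234375&1090031250\\
7&0&-244140625&244140625\\ \hline\hline
\end{array}
$$
and the second is
\begin{equation*}
\begin{split}
  &(105y-213)q+2(1-y)(1+35y)q'\\
  &\qquad=-546875y^3-1220835y^2+135975y-1225=-35h.
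\end{split}
\end{equation*}

\end{document}
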